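\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Local Gibbs behavior from the two-scale\\ logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fathi's theorem on local Gibbs behavior and convergence of the entropy, in the two-scale framework of Grunewald, Otto, Villani and Westdickenberg. We apply their logarithmic Sobolev inequality to a quadratically confined local Gibbs state and expand a square. Up to small errors, this bounds the relative entropy by the rate of decrease of the mean squared distance to the macroscopic solution. Neither optimal transport nor a previously established hydrodynamic limit is needed. The hypotheses are unchanged, and the rate for the relative entropy is, up to a logarithm, the square of the original one. We also recover the application to Kawasaki dynamics, without parabolic regularity theory.
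\end{abstract}

\tableofcontents

\section*{Introduction}

A local Gibbs state is obtained from an equilibrium measure by switching on a slowly varying external field, chosen to produce a given macroscopic profile. These states are central to the work of Guo, Papanicolaou and Varadhan \cite{GPV} and of Yau \cite{Y} on the Ginzburg--Landau model. Yau showed that closeness to a local Gibbs state, measured by the relative entropy per site, persists in time. Kosygina \cite{K} showed, for convex potentials, that the dynamics creates this closeness at positive times, and that the microscopic entropy converges to the hydrodynamic one.

Fathi \cite{F} proved a quantitative version of these facts in the abstract two-scale framework of \cite{GOVW}, which covers nonconvex potentials. He splits the relative entropy into a conditional and a macroscopic part, and bounds the latter by the HWI inequality of Otto and Villani \cite{OV}. The resulting Wasserstein distance is controlled by the hydrodynamic limit theorem \cite[Theorem 8]{GOVW} and a concentration estimate for the local Gibbs state. A further estimate controls the Fisher information of the macroscopic marginal. The later extension to non-reversible dynamics \cite{DF} follows the same route, and we know of no other proof of the abstract theorem.

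Here we derive that theorem directly from an equilibrium statement, the two-scale logarithmic Sobolev inequality \cite[Theorem 3]{GOVW}, on which the proof just described also rests. Multiply the local Gibbs state by a Gaussian weight of stiffness $s$ in the macroscopic variable. This adds $s$ to the logarithmic Sobolev constant in the macroscopic directions. When the inequality for the confined measure is written out, the terms proportional to $s$ cancel, so that $s$ can be taken large. The main remaining term is, up to a small error, $-d\Theta/dt$, where $\Theta$ is the mean squared distance to the macroscopic solution in a weak norm. Integrating in time gives local Gibbs behavior and the smallness of $\Theta$ together.

Several ingredients come from earlier work. The functional $\Theta$, the computation of its derivative and the argument for \eqref{coercive} below are from \cite{GOVW}. The choice of local Gibbs state is from \cite{F}, and the passage from integrated to pointwise convergence is from \cite{K}. That entropy dissipates a squared distance is a familiar principle for convex gradient flows \cite{AGS}. Our main inequality \eqref{key} is a two-scale relative of the dimensional logarithmic Sobolev inequalities of \cite{C,BL,BGG}. The contribution of this note is the confinement argument and its use in this problem.

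Section 1 contains the framework, the quoted results and the statements. The abstract theorem is proved in Section 2, and Kawasaki dynamics is treated in Section 3.

\section*{Notation}

\begin{itemize}
\item[-] $\la\cdot,\cdot\ra$, $|\cdot|$, $\nabla$ and $\Hess$ refer to the Euclidean space in which their argument lives, and $P^t$ is the adjoint of $P$.
\item[-] $\Ent_\nu(g)=\int g\log g\,d\nu$ for a probability density $g$ with respect to $\nu$.
\item[-] $\Gamma=\int_Y e^{-|y|^2/2}\,dy$, where $dy$ is a fixed Lebesgue measure on $Y$.
\item[-] $C$ denotes constants that do not depend on the size of the system.
\end{itemize}

\section{Background and Main Results}

\subsection{Logarithmic Sobolev inequalities}

Let $X$ and $Y$ be Euclidean spaces, and let $P:X\to Y$ be linear with $PNP^t=\mathrm{id}_Y$ for some integer $N\geq1$. Put
$$M=\dim Y+1,\qquad J=NP^t,\qquad Q=\mathrm{id}_X-JP.$$
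Then $Q$ is the orthogonal projection onto $\ker P$, and
$$PJ=\mathrm{id}_Y,\qquad \la Jy,x\ra=N\la y,Px\ra,\qquad |x|^2=|Qx|^2+N|Px|^2.$$
Let $\mu=e^{-H}dx$ be a probability measure on $X$, with $H$ of class $C^2$. Write $\bar\mu=e^{-N\bar H}dy$ for its image under $P$, and $\mu(dx|y)$ for its conditional law on the fiber $\{Px=y\}$. The coupling between the two scales is measured by
$$\kappa=\sup\big\{\la\Hess H(x)u,v\ra:\ x\in X,\ u\in(\ker P)^\perp,\ v\in\ker P,\ |u|=|v|=1\big\}.$$

A probability measure $\nu$ satisfies the logarithmic Sobolev inequality LSI($\rho$) if
$$\Ent_\nu(g)\leq\frac1{2\rho}\int|\nabla\log g|^2g\,d\nu$$
for all probability densities $g$ with $\sqrt g\in H^1(\nu)$. By the Bakry--\'Emery criterion, this holds if $\nu=e^{-W}dx$ with $\Hess W\geq\rho$; see \cite{L}.

\begin{thm}[Two-scale LSI, {\cite[Theorem 3]{GOVW}}]\label{twoscale}
Suppose that $\kappa<\infty$, that every $\mu(dx|y)$ satisfies LSI($\rho$), and that $\bar\mu$ satisfies LSI($\lambda N$). Then $\mu$ satisfies LSI($\hat\rho$), where
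$$\hat\rho=\tfrac12\Big(\rho+\lambda+\kappa^2/\rho-\sqrt{(\rho+\lambda+\kappa^2/\rho)^2-4\rho\lambda}\Big).$$
\end{thm}

Equivalently, $\hat\rho$ is the only number in $(0,\min(\rho,\lambda)]$ such that
\begin{equation}\label{root}
(\rho-\hat\rho)(\lambda-\hat\rho)=\kappa^2\hat\rho/\rho.
\end{equation}

We also use two standard consequences of LSI($\rho$). If $\phi$ is $1$-Lipschitz and $g$ is a probability density, then
\begin{align}
\Big|\int\phi g\,d\nu-\int\phi\,d\nu\Big|&\leq\sqrt{2\Ent_\nu(g)/\rho},\label{lip1}\\
\int\phi^2g\,d\nu&\leq2\int\phi^2d\nu+\frac8\rho\big(\Ent_\nu(g)+1\big).\label{lip2}
\end{align}
Indeed, $\phi_0=\phi-\int\phi\,d\nu$ satisfies Herbst's bound $\int e^{r\phi_0}d\nu\leq e^{r^2/(2\rho)}$ for $r\in\R$; see \cite{L}. Averaging over a centered Gaussian $r$ of variance $\rho/2$ gives $\int e^{\rho\phi_0^2/4}d\nu\leq\sqrt2$. Now use $\int ug\,d\nu\leq\Ent_\nu(g)+\log\int e^ud\nu$, first with $u=r\phi_0$ and the best $r$, then with $u=\rho\phi_0^2/4$.

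\subsection{Hydrodynamic limits}

Let $A$ be a symmetric positive definite operator on $X$, and define $\bar A$ on $Y$ by $\bar A^{-1}=PA^{-1}J$. The microscopic law $f(t)\mu$ and the macroscopic profile $\eta(t)\in Y$ evolve by
\begin{equation}\label{dynamics}
\partial_t(f\mu)=\nabla\cdot(A\nabla f\,\mu),\qquad \dot\eta=-\bar A\nabla\bar H(\eta).
\end{equation}
Write $\E$ for the expectation under $f(t)\mu$. The first equation means that $\frac d{dt}\E\phi=-\E\la\nabla\phi,A\nabla\log f\ra$ for test functions $\phi$. Its solution satisfies the usual entropy identity \cite[Proposition 24]{GOVW}
\begin{equation}\label{Hthm}
\Ent_\mu(f(t))+\int_0^t\E\la\nabla\log f,A\nabla\log f\ra\,dt'=\Ent_\mu(f(0)).
\end{equation}

\begin{defn}[\cite{F}]
For $\eta\in Y$, the local Gibbs state is the probability measure $G^\eta\mu$ with $G^\eta(x)$ proportional to $\exp\big(N\la\nabla\bar H(\eta),Px\ra\big)$.
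\end{defn}

We study the entropy per site, the relative entropy per site with respect to the local Gibbs state, and the mean squared distance to the macroscopic profile:
$$S(t)=\frac1N\E\log f,\qquad h(t)=\frac1N\E\log\frac f{G^{\eta(t)}},$$
$$\Theta(t)=\frac1{2N}\E\big\la x-J\eta(t),A^{-1}(x-J\eta(t))\big\ra.$$
The hypotheses are those of \cite{F}, with positive constants $\rho,\lambda,\alpha,\beta,\gamma,\tau,\Lambda$:
\begin{itemize}
\item[(i)] $\kappa<\infty$;
\item[(ii)] every $\mu(dx|y)$ satisfies LSI($\rho$);
\item[(iii)] $\Hess\bar H\geq\lambda$;
\item[(iv)] $\int|x|^2d\mu\leq\alpha N$;
\item[(v)] $\bar H\geq-\beta$;
\item[(vi)] $|Qx|^2\leq\gamma M^{-2}\la x,Ax\ra$ for all $x\in X$;
\item[(vii)] $S(0)\leq C_1$ and $\bar H(\eta(0))\leq C_2$;
\item[(viii)] $A\geq\tau$;
\item[(ix)] $\Hess\bar H\leq\Lambda$.
\end{itemize}
The errors are expressed in terms of
$$\delta=\Theta(0)+\frac MN+\frac1M,\qquad R=\frac{M-1}{2N}\max_{c\in\{\lambda,\Lambda\}}\Big|\log\frac{\Gamma^{2/(M-1)}}{cN}\Big|.$$

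\begin{thm}\label{main}
Assume (i)--(viii) and let $T>0$. There is a constant $C$, depending only on $T,\kappa,\rho,\lambda,\alpha,\gamma,\tau,C_1$ and $C_2+\beta$, with the following properties.

(a) We have $\int_0^Th\,dt\leq C\sqrt\delta$. Moreover, for $0\leq t\leq T$,
\begin{equation}\label{better}
\Theta(t)+\int_0^th\,dt'\leq\Theta(0)+C\Big(\frac1M+\frac MN\log\Big(2+\frac NM\Big)\Big).
\end{equation}

(b) If (ix) also holds, then
$$\int_0^T\big|S(t)-\bar H(\eta(t))\big|\,dt\leq C\sqrt\delta+TR.$$
\end{thm}

In particular, both integrals vanish along any sequence of systems with uniform constants for which $\delta\to0$ and $R\to0$.

\begin{rmq}
Without \eqref{better}, this is \cite[Theorem 1.5]{F}. The parameter $\beta$ is not listed in that statement, but the explicit bounds in its proof involve $C_2+\beta$, as ours do. Estimate \eqref{better} removes the square root at the cost of a logarithm. For example, if $M$ is of order $\sqrt N$ and $\Theta(0)=O(N^{-1/2})$, it gives $N^{-1/2}\log N$ in place of $N^{-1/4}$.
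\end{rmq}

\subsection{Kawasaki dynamics}

Let $\psi:\R\to\R$ be such that $\psi(u)-u^2/2$ is bounded in $C^2$. As in \cite{F}, take $N=KM$ and mean spin zero. Thus $X=\{x\in\R^N:\sum x_i=0\}$ with the standard inner product, $Y=\{y\in\R^M:\sum y_j=0\}$ with $|y|^2=\frac1M\sum y_j^2$, and $P$ averages over $M$ consecutive blocks of $K$ sites. The measure $dy$ is the surface measure inherited from standard $\R^M$. With periodic indices,
$$H(x)=\sum_i\psi(x_i)+\text{const},\qquad \la x,Ax\ra=N^2\sum_i(x_{i+1}-x_i)^2.$$
Then $\bar H(y)=\frac1M\sum_j\psi_K(y_j)+\text{const}$, where
$$\psi_K(m)=-\frac1K\log\int_{\{x\in\R^K:\,\sum x_i=Km\}}e^{-\sum\psi(x_i)}dx.$$
Let $\varphi(m)=\sup_\sigma\big(\sigma m-\log\int_\R e^{\sigma u-\psi(u)}du\big)$. A bar over a vector of $X$ or $Y$ denotes the corresponding step function on $\T=\R/\mathbb Z$. The $H^{-1}$ norm of a function of mean zero is the $L^2$ norm of its primitive of mean zero.

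All limits below are taken as $K,M\to\infty$. We fix $\zeta_0\in L^2(\T)$ of mean zero and assume
\begin{equation}\label{data}
S(0)\leq C_1,\qquad\int\|\bar x-\zeta_0\|_{H^{-1}}^2f(0,x)\,\mu(dx)\to0.
\end{equation}
We choose $\eta(0)$ so that $\bar\eta(0)\to\zeta_0$ in $L^2$. Let $\zeta$ be the unique weak solution of
$$\partial_t\zeta=\partial_\theta^2\varphi'(\zeta),\qquad\zeta(0)=\zeta_0,$$
with $\zeta\in L^\infty_tL^2_\theta$ and $\partial_t\zeta\in L^2_tH^{-1}_\theta$ on bounded time intervals. We take the version that is continuous in time with values in $H^{-1}$. Like \cite{F}, we quote the following facts, none of which concerns the microscopic evolution.

\begin{prop}[\cite{GOVW}]\label{facts}
In this setting:
\begin{enumerate}
\item For large $K$, (i)--(vii) hold with constants independent of $K$ and $M$, and $\Theta(0)\to0$.
\item $\|\psi_K-\varphi\|_{C^2(\R)}\to0$, and $\varphi''$ lies between two positive constants.
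\item $\bar\eta\to\zeta$ in $L^\infty(0,T;H^{-1})$ for every $T>0$.
\end{enumerate}
\end{prop}

Since $\zeta(t)$ has mean zero, the hydrodynamic entropy is
$$S_\infty(t)=\int_\T\varphi(\zeta(t,\theta))\,d\theta-\varphi(0).$$
The next two statements contain Theorems 1.14 and 1.15 of \cite{F}, with entropies normalized per site.

\begin{thm}[Convergence of the entropy]\label{kaw1}
Under \eqref{data}, for every $T>0$,
$$\int_0^Th\,dt\to0\qquad\text{and}\qquad\int_0^T|S-S_\infty|\,dt\to0.$$
\end{thm}

\begin{thm}[Uniform convergence at positive times]\label{kaw2}
Under \eqref{data}, $S\to S_\infty$ and $h\to0$ uniformly on $[\epsilon,T]$ whenever $0<\epsilon<T$.
\end{thm}

\section{Proof of Theorem \ref{main}}

We begin with estimates that do not involve time. Fix $\eta\in Y$, write $G=G^\eta$, and set
$$z=Px-\eta,\qquad V(z)=\bar H(\eta+z)-\bar H(\eta)-\la\nabla\bar H(\eta),z\ra.$$
Under $G\mu$ the variable $z$ has density proportional to $e^{-NV}$, and
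\begin{equation}\label{logG}
\frac1N\log G=\bar H(\eta)+\la\nabla\bar H(\eta),z\ra-\frac1N\log\int_Ye^{-NV}.
\end{equation}

\begin{lem}[Confined local Gibbs state]\label{confined}
For $s\geq0$, define the probability measure $\nu_s=Z_s^{-1}e^{-Ns|z|^2/2}G\mu$. Then $Z_s\geq(1+s/\lambda)^{-M/2}$, and every probability density $g$ with $\sqrt g\in H^1(\nu_s)$ satisfies
\begin{equation}\label{lsis}
\Ent_{\nu_s}(g)\leq\int\Big(\frac{|Q\nabla\log g|^2}{2\hat\rho}+\frac{N|P\nabla\log g|^2}{2(\hat\rho+s)}\Big)g\,d\nu_s.
\end{equation}
\end{lem}

\begin{proof}
The function $V(z)-\lambda|z|^2/2$ is convex and minimal at $0$. For $c=(1+s/\lambda)^{-1/2}\leq1$, this gives $V(cz)+s|cz|^2/2\leq V(z)$. The change of variables $z\mapsto cz$ yields $Z_s\geq c^{\dim Y}\geq c^M$.

Next put $a=1+s/\hat\rho$, and give $X$ and $Y$ the squared norms $|Qx|^2+aN|Px|^2$ and $a|y|^2$. This changes neither $P^t$ nor the metric on the fibers. Since $d\nu_s/d\mu$ depends only on $Px$, the measure $\nu_s$ has the same conditional laws as $\mu$, and its Hamiltonian has the same mixed second derivatives. Its marginal is proportional to $e^{-N(V+s|z|^2/2)}$, to which the Bakry--\'Emery criterion applies. In the new norms, $\nu_s$ therefore satisfies the hypotheses of Theorem \ref{twoscale} with
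$$\rho'=\rho,\qquad\kappa'^2=\frac{\kappa^2}a,\qquad\lambda'=\frac{\lambda+s}a=\hat\rho+\frac{\lambda-\hat\rho}a.$$
These values divide both sides of \eqref{root} by $a$, and $\lambda'\geq\hat\rho$, so the resulting constant is again $\hat\rho$. Written in the original norms, LSI($\hat\rho$) for $\nu_s$ is \eqref{lsis}.
\end{proof}

\begin{prop}\label{static}
Let $f$ be a probability density with respect to $\mu$, with $\sqrt f\in H^1(\mu)$ and $\E|x|^2<\infty$. Put
$$h=\frac1N\E\log\frac fG,\qquad w=P\nabla\log f-\nabla\bar H(\eta),\qquad q=\frac1N\E|Q\nabla\log f|^2.$$
Then, for every $s>0$,
\begin{align}
h&\leq\E\la z,w\ra+\frac{\E|w|^2}{2s}+\frac q{2\hat\rho}+\frac M{2N}\log\Big(1+\frac s\lambda\Big),\label{key}\\
\frac\lambda2\E|z|^2&\leq\E\la z,w\ra+\frac MN+\frac{\kappa^2q}{2\lambda\rho^2}.\label{coercive}
\end{align}
\end{prop}

Only \eqref{key} is needed for part (a) of the theorem.

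\begin{proof}
The density of $f\mu$ with respect to $\nu_s$ is $g=Z_se^{Ns|z|^2/2}f/G$. It satisfies $Q\nabla\log g=Q\nabla\log f$ and $P\nabla\log g=w+sz$. Dividing \eqref{lsis} by $N$ and using $\hat\rho+s\geq s$, we get
$$h+\frac s2\E|z|^2+\frac1N\log Z_s\leq\frac q{2\hat\rho}+\frac1{2s}\E|w+sz|^2.$$
Expand the square. The terms $\frac s2\E|z|^2$ cancel, and the lower bound on $Z_s$ gives \eqref{key}.

For \eqref{coercive} we argue as in \cite{GOVW}. By truncation and mollification, we may assume that $\sqrt f$ is smooth and compactly supported. The vector field $x\mapsto Jz$ has divergence $M-1$, so an integration by parts gives
\begin{equation}\label{ibp}
\E\la z,w\ra=\E\la z,P\nabla H(x)-\nabla\bar H(\eta)\ra-\frac{M-1}N.
\end{equation}
On the fiber $\{Px=y\}$, the function $\phi=\la z,P\nabla H\ra$ is Lipschitz with constant $\kappa|z|/\sqrt N$. Its mean under $\mu(dx|y)$ is $\la z,\nabla\bar H(y)\ra$, as one sees by differentiating
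$$e^{-N\bar H(y)}=\text{const}\cdot\int_{\ker P}e^{-H(Jy+x')}dx'.$$
(This is allowed because $P\nabla H$ grows at most linearly along fibers, locally uniformly in $y$, and $\mu(dx|y)$ has all exponential moments.) Let $q(y)=\frac1N\E\big[|Q\nabla\log f|^2\,\big|\,Px=y\big]$. By \eqref{lip1} and (ii),
$$\E[\phi\,|\,Px=y]\geq\la z,\nabla\bar H(y)\ra-\frac\kappa\rho|z|\sqrt{q(y)}.$$
Insert this in \eqref{ibp}. Since $\la z,\nabla\bar H(y)-\nabla\bar H(\eta)\ra\geq\lambda|z|^2$, Young's inequality gives \eqref{coercive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We now take $f=f(t)$ and $\eta=\eta(t)$, and introduce
$$b=-A^{-1}J\dot\eta,\qquad\xi=\nabla\log f-b.$$
By the definition of $\bar A$, we have $Pb=\nabla\bar H(\eta)$, and hence $P\xi=w$.

\medskip
\textbf{Step 1: A priori bounds.} Let
$$D=\frac1N\E\la\nabla\log f,A\nabla\log f\ra+\frac1N\la b,Ab\ra.$$
The second term equals $-\la Pb,\dot\eta\ra=-\frac d{dt}\bar H(\eta)$. So \eqref{Hthm}, (v) and (vii) give $\int_0^TD\,dt\leq C_1+C_2+\beta$. Also $\frac1N\E\la\xi,A\xi\ra\leq2D$. Using (viii) and (vi) respectively, we obtain
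\begin{equation}\label{apriori}
\int_0^T\big(\E|w|^2+|\nabla\bar H(\eta)|^2\big)dt\leq C,\qquad
\int_0^T\Big(q+\frac1N\E|Q\xi|^2\Big)dt\leq\frac C{M^2}.
\end{equation}
The measure $\mu$ satisfies LSI($\hat\rho$) by Theorem \ref{twoscale}, and $S(t)\leq C_1$. Thus (iv) and \eqref{lip2} with $\phi=|x|$ give
\begin{equation}\label{moment}
\E|x|^2\leq CN.
\end{equation}
In particular, Proposition \ref{static} applies at almost every time. By a cutoff, these bounds also allow quadratic test functions in \eqref{dynamics}.

\medskip
\textbf{Step 2: Proof of (a).} From \eqref{dynamics} and $x-J\eta=Jz+Qx$,
$$\frac{d\Theta}{dt}=-\frac1N\E\la x-J\eta,\xi\ra=-\E\la z,w\ra-\frac1N\E\la x,Q\xi\ra.$$
By \eqref{apriori}, \eqref{moment} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{cross}
\Theta(t)+\int_0^t\E\la z,w\ra\,dt'\leq\Theta(0)+\frac CM,\qquad 0\leq t\leq T.
\end{equation}
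Integrate \eqref{key} in time with $s=\lambda N/M$, and use \eqref{apriori} and \eqref{cross}. The result is \eqref{better}.

If $\delta\leq1$, the right-hand side of \eqref{better} is at most $C\sqrt\delta$, because $\log(2+r)\leq2\sqrt r$ for $r\geq1$. If $\delta>1$, use \eqref{lsis} with $s=0$ and $g=f/G$. It reads $h\leq(q+\E|w|^2)/(2\hat\rho)$, so $\int_0^Th\,dt\leq C\leq C\sqrt\delta$.

\medskip
\textbf{Step 3: Proof of (b).} Under (iii) and (ix), $\lambda|z|^2/2\leq V(z)\leq\Lambda|z|^2/2$. Since $\int_Ye^{-cN|z|^2/2}dz=\Gamma\,(cN)^{-(M-1)/2}$, the last term of \eqref{logG} is at most $R$ in absolute value. As $S-h=\frac1N\E\log G$, we get
\begin{equation}\label{compare}
\big|S-\bar H(\eta)-h-\la\nabla\bar H(\eta),\E z\ra\big|\leq R.
\end{equation}
By \eqref{coercive}, \eqref{apriori} and \eqref{cross}, $\int_0^T\E|z|^2dt\leq C\delta$. With \eqref{apriori} and Cauchy--Schwarz, this gives $\int_0^T|\la\nabla\bar H(\eta),\E z\ra|\,dt\leq C\sqrt\delta$. Part (b) now follows from \eqref{compare} and (a).
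\end{proof}

\section{Application to Kawasaki Dynamics}

\subsection{Proof of Theorem \ref{kaw1}}

By Proposition \ref{facts}, we may choose $\lambda$ and $\Lambda$ so that $\lambda\leq\psi_K''\leq\Lambda$ for all large $K$, which gives (ix). The smallest eigenvalue of $A$ on $X$ is $4N^2\sin^2(\pi/N)\geq16$, which gives (viii). Also $\Gamma^{2/(M-1)}=2\pi M$, so $R=O(K^{-1}\log K)$. Since $\delta\to0$, Theorem \ref{main} shows that $h$ and $S-\bar H(\eta)$ tend to $0$ in $L^1(0,T)$. As $-\beta\leq\bar H(\eta(t))\leq C_2$, dominated convergence and the following deterministic lemma finish the proof.

\begin{lem}\label{macro}
The function $S_\infty$ is continuous on $(0,\infty)$, and $\bar H(\eta(t))\to S_\infty(t)$ uniformly on $[\epsilon,T]$ whenever $0<\epsilon<T$.
\end{lem}

\begin{proof}
We start with the usual smoothing estimate for convex gradient flows \cite{B}. The quantity $\frac1N\la b,Ab\ra=\la\nabla\bar H(\eta),\bar A\nabla\bar H(\eta)\ra$ has time derivative $-2\la\Hess\bar H(\eta)\dot\eta,\dot\eta\ra\leq0$, and its time integral is at most $C_2+\beta$. Hence
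\begin{equation}\label{smoothing}
N\sum_i(b_{i+1}-b_i)^2=\frac1N\la b,Ab\ra\leq\frac Ct.
\end{equation}
The numbers $(Pb)_j$ and $\psi_K'(\eta_j)$ differ by a constant independent of $j$. Therefore
$$\lambda\sum_j|\eta_{j+1}-\eta_j|\leq\sum_j|(Pb)_{j+1}-(Pb)_j|\leq\frac1K\sum_i|b_{i+K}-b_i|\leq\sum_i|b_{i+1}-b_i|\leq\frac C{\sqrt t}.$$
So for $t\geq\epsilon$ the functions $\bar\eta(t)$ have mean zero and uniformly bounded variation. By Helly's theorem they lie in a fixed compact subset of $L^2(\T)$. This set is also compact in $H^{-1}$, and on it the identity map from $H^{-1}$ to $L^2$ is uniformly continuous. Proposition \ref{facts} thus gives $\bar\eta\to\zeta$ in $C([\epsilon,T];L^2)$.

Since $\nabla\bar H(0)=0$, we have $G^0=1$, and \eqref{logG} with $\eta=0$ gives $|\bar H(0)|\leq R\to0$. Finally,
$$\bar H(\eta(t))=\int_\T\psi_K(\bar\eta(t))\,d\theta-\psi_K(0)+\bar H(0).$$
Both claims follow, because $\psi_K\to\varphi$ uniformly and $u\mapsto\int_\T\varphi(u)\,d\theta$ is Lipschitz on bounded subsets of $L^2$.
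\end{proof}

\subsection{Proof of Theorem \ref{kaw2}}

We use Kosygina's monotonicity argument, as \cite{F} does. By \eqref{Hthm}, $S$ is nonincreasing. For $t\in[\epsilon,T]$ and $0<r<\epsilon/2$, we thus have
$$\frac1r\int_t^{t+r}S\,dt'\leq S(t)\leq\frac1r\int_{t-r}^tS\,dt'.$$
If $\omega$ is the modulus of continuity of $S_\infty$ on $[\epsilon/2,2T]$, then
$$\sup_{[\epsilon,T]}|S-S_\infty|\leq\frac1r\int_0^{2T}|S-S_\infty|\,dt+\omega(r).$$
Let $K,M\to\infty$, using Theorem \ref{kaw1}, and then let $r\to0$. This proves the claim for $S$.

For $h$, write $Jz=(x-J\eta)-Qx$. By Cauchy--Schwarz, (vi), \eqref{moment} and \eqref{smoothing},
$$\big|\la\nabla\bar H(\eta),\E z\ra\big|=\frac1N\big|\E\la b,x-J\eta\ra-\E\la Qb,x\ra\big|\leq\frac C{\sqrt t}\Big(\sqrt{\Theta(t)}+\frac1M\Big).$$
By \eqref{better}, this tends to $0$ uniformly on $[\epsilon,T]$. So does $S-\bar H(\eta)$, by the first part and Lemma \ref{macro}. The claim for $h$ follows from \eqref{compare}. \qed

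\end{document}
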